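\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\II}{\mathsf{I}}
\newcommand{\Hb}{\mathsf{H}_{\mathrm b}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\rMI}{\rho^{(\mathsf{MI})}}
\newcommand{\xP}{x_{\mathsf{PIR}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\allowdisplaybreaks

\begin{document}

\title{Exact Tradeoffs for Multi-Server Weakly-Private Information Retrieval Under Mutual Information and Worst-Case Leakage}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In weakly-private information retrieval (WPIR), the servers may learn something about the index of the requested file in return for a smaller download. For replicated noncolluding servers, the optimal tradeoffs under mutual information (MI) and worst-case information leakage (WIL) were left open by Lin \emph{et al.} We determine both capacities for two servers and any number of files, under the restriction of Lin \emph{et al.} that no answer is larger than a file. In fact, their Scheme~A is optimal for every symmetric convex leakage metric. For $n$ servers, we determine both capacities for the schemes in which no $n-1$ answers together are larger than a file. This class contains the best schemes known so far. We then remove all restrictions and obtain both capacities at small leakage, both capacities for two files, the WIL capacity for sufficiently many servers, and the MI capacity for $\sM$ files up to an error $\sM^{-(n-1)+o(1)}$. The converses apply to nonlinear schemes and to every file size. The main tool is a recursion that extracts a copy of Scheme~A from the queries of an arbitrary scheme.
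\end{abstract}

\section{Introduction}

A private information retrieval (PIR) scheme~\cite{Chor} hides from each of $n$ servers which of $\sM$ files a user is downloading. Sun and Jafar~\cite{SunJafar} showed that the least download, in units of the file size, is $1+1/n+\cdots+1/n^{\sM-1}$.

Lin \emph{et al.}~\cite{Lin} asked how much of this download can be saved if some leakage is allowed, and called the problem weakly-private information retrieval (WPIR). Their metrics include mutual information (MI) and worst-case information leakage (WIL). Their main construction, Scheme~A, runs the PIR code of~\cite{TSC} with nonuniform randomness. They also proved an MI converse for schemes whose answers are no larger than a file. For positive leakage, they could match this converse only for $(\sM,n)=(2,2)$ with a single leaking server. They gave no converse for WIL, and they listed a better converse for general $(\sM,n)$ as their first open problem.

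The converse of~\cite{Lin} follows the proof for perfect privacy and adds an error term at every step. We take a different route. To each query of an arbitrary scheme we attach a measure on \emph{sets of files}, defined recursively from the entropies of the answers and the posteriors of the servers. These sets obey the same balance equations as the supports of the queries of Scheme~A, and this yields exact bounds.

Call a scheme \emph{lean} if no $n-1$ of its answers together are larger than a file. Our contributions are the following.
\begin{itemize}
\item For all $(\sM,n)$, we determine the MI capacity and the WIL capacity of lean schemes (Theorems~\ref{thm:MI} and~\ref{thm:WIL}). For $n=2$, every scheme allowed in the converses of~\cite{Lin} is lean. Hence both two-server problems are solved in that model for any number of files.
\item Every scheme whose answers are at most $1/(n-1)$ of a file is dominated by a single instance of Scheme~A, under all symmetric convex leakage metrics at once (Theorem~\ref{thm:univ}). For $n=2$ this again covers the model of~\cite{Lin}.
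\item With no restriction on the scheme, both capacity formulas remain exact at small leakage for all $(\sM,n)$. The WIL formula remains exact at every leakage if $\sM=2$ or if $n$ is large (Theorems~\ref{thm:small} and~\ref{thm:WIL}).
\item With no restriction on the scheme, we determine the MI capacity for two files and all $n$ (Theorem~\ref{thm:two}). For fixed $n$ and many files, we determine it up to an error $\sM^{-(n-1)+o(1)}$ (Theorem~\ref{thm:many}).
\end{itemize}

For $n\geq3$, leanness is a stronger restriction than that of~\cite{Lin}, and we show that it costs some rate under MI at high leakage. We do not determine the entire unrestricted MI tradeoff for $\sM\geq 3$.

\subsection{Related Work}

The closest work is that of Qian \emph{et al.}~\cite{Qian}, extended by Zhao \emph{et al.}~\cite{Zhao}. They optimized Scheme~A under MI and combined it with a direct download from one server, which gave the best known tradeoff. The achievability part of Theorem~\ref{thm:MI} is theirs, and our recursion~\eqref{eq:wv} is a reparametrization of their optimality conditions. Our contribution to that theorem is the converse. Anand \emph{et al.} built WPIR schemes from the Sun--Jafar code~\cite{Anand1} and found the best members of that family~\cite{Anand2}. Jia~\cite{Jia} studied weak privacy in terms of conditional entropy, and~\cite{Chen} gives a capacity result for a converse-induced metric. The single-server capacity was found in~\cite{LinSingle}. For maximal leakage and $\epsilon$-privacy, see~\cite{Lin,Zhou,Qian,Samy,ZhaoDP}.

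\subsection{Organization of Paper}

Section~\ref{sec:prelim} fixes the model and Section~\ref{sec:A} recalls Scheme~A. Section~\ref{sec:sim} contains the main construction. Sections~\ref{sec:MI} and~\ref{sec:WIL} apply it to MI and WIL. Section~\ref{sec:num} gives two numerical examples, and Section~\ref{sec:concl} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}

We write $[a]=\{1,\ldots,a\}$, $[a:b]=\{a,\ldots,b\}$, $z^+=\max\{z,0\}$, and $z^-=(-z)^+$. Logarithms are natural. The binary entropy function is $\Hb$, and the binary relative entropy is $\dd(\cdot\|\cdot)$. Throughout, $\sM,n\geq2$ and
\[
\kappa\triangleq n-1 .
\]
For a probability mass function (PMF) $\pi$ on $[\sM]$ and $c\colon[\sM]\to\mathbb R$, let $\ip{\pi}{c}=\sum_m\pi(m)c(m)$ and $\iota(\pi)=\ln\sM-\HH(\pi)$. Nonnegativity of relative entropy gives
\begin{equation}\label{eq:gibbs}
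\ip{\pi}{c}\leq\iota(\pi)+\ln\Bigl(\frac1{\sM}\sum_{m}\ee^{c(m)}\Bigr).
\end{equation}

\subsection{System Model}

Each of $n$ noncolluding servers stores the independent uniform files $X^{(1)},\ldots,X^{(\sM)}$, each of entropy $B$. We write $X^{\cT}$ for the files with index in $\cT$. The requested index $M$ is uniform on $[\sM]$. The user sends a query $Q_l$ from a finite alphabet to server $l$, and $(M,Q_1,\ldots,Q_n)$ is independent of the files. We regard queries to different servers as different, and we consider only queries of positive probability.

On query $q$, the server returns an answer $A_q$, which is an arbitrary function of the files. Its length $\ell(q)$, in units of the file size, depends only on $q$. A realization $(m,q_1,\ldots,q_n)$ of positive probability is called a \emph{pattern}. For every pattern, $X^{(m)}$ must be a function of $A_{q_1},\ldots,A_{q_n}$.

The download cost is $\sD=\sum_l\EE[\ell(Q_l)]$, and the rate is $1/\sD$. The capacity is the largest rate under a leakage constraint. We state most results in terms of the \emph{overhead} $\kappa(\sD-1)$, so that overhead $x$ means rate $\kappa/(\kappa+x)$. The PIR capacity corresponds to the overhead $\xP=1-n^{1-\sM}$.

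For a query $q$ and $\cT\subseteq[\sM]$, put
\[
r_q(\cT)=\HH(A_q\mid X^{\cT})/B,\qquad h_q=r_q(\emptyset)\leq\ell(q).
\]

\begin{definition}
A scheme is \emph{lean} if $\sum_{l\neq k}h_{q_l}\leq1$ for every pattern and every $k\in[n]$. It is \emph{balanced} if $h_q\leq1/\kappa$ for every query $q$.
\end{definition}

Balanced schemes are lean. For $n=2$ both conditions read $h_q\leq1$. This follows from the assumption in~\cite{Lin} that the alphabet of an answer is no larger than that of a file. The schemes of~\cite{SunJafar,TSC} and Schemes~A and~B of~\cite{Lin} are balanced. The schemes for replicated noncolluding servers in~\cite{Qian,Zhao,Anand1} are lean. We will see in Section~\ref{sec:WIL} that every PIR scheme attaining the PIR capacity is lean.

\subsection{Metrics of Information Leakage}

Let $\pi_q$ be the posterior PMF of $M$ given the query $q$. As in~\cite{Lin},
\[
\rMI=\frac1n\sum_l\II(M;Q_l)=\frac1n\sum_l\EE[\iota(\pi_{Q_l})],
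\qquad \rho^{(\mathsf{WIL})}=\max_q\iota(\pi_q).
\]
More generally, let $\Phi$ be a convex, permutation-invariant function from the PMFs on $[\sM]$ to $[0,\infty]$ that vanishes at the uniform PMF. We call $\rho^{(\Phi)}=\frac1n\sum_l\EE[\Phi(\pi_{Q_l})]$ a \emph{symmetric convex metric}, and we use the convention $0\cdot\infty=0$. Examples are MI and every other $f$-divergence between $P_{M,Q_l}$ and $P_MP_{Q_l}$, averaged over the servers. A WIL constraint corresponds to a $\Phi$ with values in $\{0,\infty\}$.

\section{$(\sM,n)$ Scheme~A}\label{sec:A}

We recall the time-shared Scheme~A of~\cite{Lin}, with a symmetric random strategy. A file consists of bits $X^{(i)}_1,\ldots,X^{(i)}_\kappa$, and we set $X^{(i)}_0=0$. Let $p$ be a PMF on $[0:\sM-1]$. The user draws $j$ according to $p$, and then a uniform vector of Hamming weight $j$ in $[0:\kappa]^{\sM-1}$. Inserting each of the values $0,\ldots,\kappa$ at position $M$ gives $n$ queries, which are assigned to the servers by a uniform cyclic shift. The answer to a query $q$ is the modulo-two sum $\sum_iX^{(i)}_{q(i)}$, and it is empty if $q=0$. Subtracting the answer with $q(M)=0$ from the others recovers the file. The overhead is $1-p_0$.

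Consider the queries whose support has size $u\in[\sM-1]$. On average, $\kappa p_{u-1}$ of them contain $M$ in their support and $p_u$ of them do not. The posterior given a query is constant on its support and constant off its support. Let $\phi_u(\alpha)$ be the value of $\Phi$ at the PMF with $u$ entries $\alpha/u$ and $\sM-u$ entries $(1-\alpha)/(\sM-u)$. Queries of weight $0$ or $\sM$ leak nothing, so
\begin{equation}\label{eq:J}
n\rho^{(\Phi)}=J_\Phi(p)\triangleq\sum_{u=1}^{\sM-1}(\kappa p_{u-1}+p_u)\,
\phi_u\Bigl(\frac{\kappa p_{u-1}}{\kappa p_{u-1}+p_u}\Bigr).
\end{equation}
For MI, $\phi_u(\alpha)=\dd(\alpha\|u/\sM)$. Since each $\phi_u$ is convex, $J_\Phi$ is homogeneous and subadditive on nonnegative vectors. The PMF $p^*_j=\binom{\sM-1}{j}\kappa^j/n^{\sM-1}$ gives the PIR scheme of~\cite{TSC}, and $J_\Phi(p^*)=0$.

We also use the \emph{direct download} of~\cite{Qian}, in which one server is asked for the whole requested file and the others are idle. It has overhead $0$ and $n\rMI=\ln\sM$.

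\section{Extracting Scheme~A From an Arbitrary Scheme}\label{sec:sim}

In this section we fix an arbitrary scheme with overhead at most $x$. Put
\[
F_q(\cT)=1-\kappa\,r_q(\cT).
\]
This function is nondecreasing in $\cT$, and $F_q([\sM])=1$. Our first lemma is the induction step of Sun and Jafar~\cite{SunJafar}, applied to a single pattern.

\begin{lemma}\label{lem:SJ}
For every pattern $(m,q_1,\ldots,q_n)$, every $k\in[n]$, and every $\cT\subseteq[\sM]\setminus\{m\}$,
\begin{equation}\label{eq:SJ}
\sum_lr_{q_l}(\cT)\geq1+r_{q_k}(\cT\cup\{m\}).
\end{equation}
Equivalently, $\sum_lF_{q_l}(\cT)\leq F_{q_k}(\cT\cup\{m\})$.
\end{lemma}
\begin{IEEEproof}
Let $A=(A_{q_1},\ldots,A_{q_n})$. Since $A$ determines $X^{(m)}$,
\[
\sum_l\HH(A_{q_l}\mid X^{\cT})\geq\HH(A\mid X^{\cT})=B+\HH(A\mid X^{\cT\cup\{m\}})\geq B+\HH(A_{q_k}\mid X^{\cT\cup\{m\}}).
\]
Dividing by $B$ gives~\eqref{eq:SJ}.
\end{IEEEproof}

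\subsection{The Measure of a Query}

We will define weights $\sigma_q(\cU)$ for $\cU\subseteq[\sM]$. For a query of Scheme~A with posterior of full support, $\sigma_q$ will be the unit mass at the support of $q$. The next lemma serves only to handle schemes that are not lean. For lean schemes, the operation $\tau\mapsto\tau^\natural$ will change nothing.

\begin{lemma}\label{lem:trim}
Let $\tau$ be a real function on the subsets of an $(\sM-1)$-element set, with $\tau(\cV)\geq0$ for $\cV\neq\emptyset$. One can associate with $\tau$ a function $\tau^\natural\geq0$ such that:
\begin{enumerate}
\item $\tau^\natural(\cV)$ depends only on the values of $\tau$ on the subsets of $\cV$;
\item $\tau^\natural(\emptyset)=\tau(\emptyset)^+$, and $\tau^\natural(\cV)\leq\tau(\cV)$ for $\cV\neq\emptyset$;
\item $\sum_{\cV\subseteq\cT}\tau^\natural(\cV)\leq\bigl(\sum_{\cV\subseteq\cT}\tau(\cV)\bigr)^+$ for every $\cT$;
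\item $\sum_{\cV\neq\emptyset}\bigl(\tau(\cV)-\tau^\natural(\cV)\bigr)\big/\binom{\sM-1}{|\cV|}\leq\tau(\emptyset)^-$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
If $\tau(\emptyset)\geq0$, take $\tau^\natural=\tau$. Otherwise, reset the value at $\emptyset$ to zero. Then, for a time $\tau(\emptyset)^-$, decrease at unit speed the value at every set that is currently inclusion-minimal among the sets of positive value. Let $\tau^\natural$ be the result.

Whether $\cV$ is being decreased depends only on its subsets, which gives~1), and~2) is clear. As long as the subsets of $\cT$ carry positive mass, one of them is being decreased, which gives~3). The sets being decreased at any moment form an antichain. By the LYM inequality~\cite{Lubell}, the sum of $1/\binom{\sM-1}{|\cV|}$ over an antichain is at most one, which gives~4).
\end{IEEEproof}

We define $\sigma_q(\cU)$ for all queries simultaneously, by induction on $|\cU|$. For $k\in[n]$, let $\tau_k$ be the random function
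\[
\tau_k(\cV)=\sum_{l\neq k}\sigma_{Q_l}(\cV),\qquad\cV\subseteq[\sM]\setminus\{M\}.
\]
For a query $q$ of server $k$, set
\begin{equation}\label{eq:def}
\sigma_q(\emptyset)=1-\kappa h_q,\qquad
\sigma_q(\cU)=\EE\bigl[\tau_k^\natural(\cU\setminus\{M\})\bigm|Q_k=q,\ M\in\cU\bigr]\quad(\cU\neq\emptyset).
\end{equation}
If $\cU\neq\emptyset$ and $\pi_q(\cU)=0$, we set $\sigma_q(\cU)=0$. By Lemma~\ref{lem:trim}, the right-hand side of~\eqref{eq:def} involves only sets smaller than $\cU$, and $\sigma_q(\cU)\geq0$ for $\cU\neq\emptyset$. Put
\[
S_k=\tau_k(\emptyset)=\kappa\Bigl(1-\sum_{l\neq k}h_{Q_l}\Bigr),\qquad\Delta=\sum_kS_k^- .
\]
The scheme is lean if and only if $\Delta=0$ in every pattern. We record the identity
\begin{equation}\label{eq:S}
\sum_{j\neq k}S_j=\kappa\,\sigma_{Q_k}(\emptyset)+(n-2)S_k .
\end{equation}

The key fact is that the recursion never creates more than one unit of mass.

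\begin{lemma}\label{lem:mass}
Let $Z_q(\cT)=\sum_{\cU\subseteq\cT}\sigma_q(\cU)$. Then $Z_q(\cT)\leq F_q(\cT)$ for all $q$ and $\cT$. In particular, $\sum_{\cU}\sigma_q(\cU)\leq1$.
\end{lemma}
\begin{IEEEproof}
We use induction on $|\cT|$. Let $q$ be a query of server $k$, and let $\pi=\pi_q$. If $\pi(\cT)=0$, which includes $\cT=\emptyset$, then $Z_q(\cT)=F_q(\emptyset)\leq F_q(\cT)$. Assume now that $\pi(\cT)>0$. Write $\EE_m$ for expectation given $Q_k=q$ and $M=m$, and omit terms with $\pi(m)=0$. By~\eqref{eq:def}, every $\cU$ satisfies
\[
\pi(\cU)\sigma_q(\cU)=\sum_{m\in\cU}\pi(m)\,\EE_m[\tau_k^\natural(\cU\setminus\{m\})].
\]
We split $\pi(\cT)=\pi(\cU)+\pi(\cT\setminus\cU)$ and sum over $\cU\subseteq\cT$ to obtain
\begin{align*}
\pi(\cT)Z_q(\cT)
&=\sum_{m\in\cT}\pi(m)\,\EE_m\Bigl[\sum_{\cV\subseteq\cT\setminus\{m\}}\tau_k^\natural(\cV)+Z_q(\cT\setminus\{m\})\Bigr]\\
&\stackrel{(a)}{\leq}\sum_{m\in\cT}\pi(m)\,\EE_m\Bigl[\Bigl(\sum_{l\neq k}F_{Q_l}(\cT\setminus\{m\})\Bigr)^{+}+F_q(\cT\setminus\{m\})\Bigr]
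\stackrel{(b)}{\leq}\pi(\cT)F_q(\cT).
\end{align*}
Here $(a)$ uses part~3) of Lemma~\ref{lem:trim} and the induction hypothesis. Step $(b)$ uses Lemma~\ref{lem:SJ} when the inner sum is positive, and monotonicity of $F_q$ otherwise.
\end{IEEEproof}

\subsection{The Balance Equations}

We separate the sets of size $u$ according to whether they contain the requested index:
\[
y_u=\sum_l\EE\Bigl[\sum_{|\cU|=u,\ \cU\ni M}\sigma_{Q_l}(\cU)\Bigr],\qquad
\nu_u=\sum_l\EE\Bigl[\sum_{|\cU|=u,\ \cU\not\ni M}\sigma_{Q_l}(\cU)\Bigr].
\]

\begin{lemma}\label{lem:bal}
We have $\nu_0\geq1-x$ and $\sum_{u=0}^{\sM-1}\nu_u\leq1$. Moreover,
\[
y_1=\kappa\nu_0+\EE[\Delta],\qquad y_{u+1}=\kappa\nu_u-\varepsilon_u\quad(u\in[\sM-1]),
\]
where $\varepsilon_u\geq0$ and $\sum_u\varepsilon_u/\binom{\sM-1}{u}\leq\EE[\Delta]$. In particular, a lean scheme has $y_{u+1}=\kappa\nu_u$ for all $u\in[0:\sM-1]$.
\end{lemma}
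\begin{IEEEproof}
First, $\nu_0=n-\kappa\sum_l\EE[h_{Q_l}]\geq n-\kappa\sD\geq1-x$. Next, Lemmas~\ref{lem:mass} and~\ref{lem:SJ} give
\[
\sum_u\nu_u=\EE\Bigl[\sum_lZ_{Q_l}([\sM]\setminus\{M\})\Bigr]\leq\EE\Bigl[\sum_lF_{Q_l}([\sM]\setminus\{M\})\Bigr]\leq1 .
\]
By~\eqref{eq:def} and the tower property,
\[
y_{u+1}=\sum_k\EE\Bigl[\sum_{|\cV|=u,\ \cV\not\ni M}\tau^\natural_k(\cV)\Bigr].
\]
With $\tau_k$ in place of $\tau_k^\natural$, the right-hand side equals $\kappa\nu_u$, since each $\sigma_{Q_l}$ occurs in $\kappa$ of the $\tau_k$. Parts~2) and~4) of Lemma~\ref{lem:trim} account for the differences.
\end{IEEEproof}

\subsection{Optimality of Scheme~A for All Symmetric Convex Metrics}

\begin{theorem}\label{thm:univ}
For every balanced $(\sM,n)$ scheme there is a PMF $p$ such that Scheme~A with $p$ has no larger download cost and, for every symmetric convex metric, no larger leakage. In particular, this holds for every two-server scheme whose answers are no larger than a file.
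\end{theorem}
\begin{IEEEproof}
A balanced scheme has $\sigma_q(\emptyset)\geq0$. Hence, by Lemma~\ref{lem:mass}, each $\sigma_q$ is a nonnegative measure of mass at most one. Averaging a PMF $\pi$ over the permutations that preserve a set $\cU$ of size $u$ shows that $\Phi(\pi)\geq\phi_u(\pi(\cU))$. Therefore
\[
n\rho^{(\Phi)}\geq\sum_{u=1}^{\sM-1}\sum_l\EE\Bigl[\sum_{|\cU|=u}\sigma_{Q_l}(\cU)\,\phi_u\bigl(\pi_{Q_l}(\cU)\bigr)\Bigr]
\geq\sum_{u=1}^{\sM-1}(y_u+\nu_u)\,\phi_u\Bigl(\frac{y_u}{y_u+\nu_u}\Bigr)=J_\Phi(\nu),
\]
by Jensen's inequality and Lemma~\ref{lem:bal}. The vector $p=\nu+(1-\sum_u\nu_u)p^*$ is a PMF that does not depend on $\Phi$. Subadditivity gives $J_\Phi(p)\leq J_\Phi(\nu)$, and $1-p_0\leq1-\nu_0\leq x$.
\end{IEEEproof}

\subsection{A Weighted Form of the Balance Equations}

Let $\eta\geq0$ and $\omega_1,\ldots,\omega_{\sM-1}\geq0$, and let $\omega_{\sM}=0$. For a set $\cU$ of size $u\geq1$ and a query $q$, define
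\[
c_{\cU}(m)=\begin{cases}\omega_u&\text{if }m\in\cU,\\-\kappa\omega_{u+1}-\eta&\text{if }m\notin\cU,\end{cases}
\qquad c_q=\sum_{\cU\neq\emptyset}\sigma_q(\cU)\,c_{\cU}.
\]
Let $L(\omega)=\max_{u\in[\sM-1]}\binom{\sM-1}{u}\omega_{u+1}$.

\begin{lemma}\label{lem:master}
Every scheme with overhead at most $x$ satisfies
\[
\sum_l\EE\bigl[\ip{\pi_{Q_l}}{c_{Q_l}}\bigr]\geq(1-x)\kappa\omega_1-x\eta+\bigl(\omega_1-L(\omega)\bigr)\EE[\Delta].
\]
\end{lemma}
\begin{IEEEproof}
The left-hand side equals $\sum_{u=1}^{\sM}\omega_uy_u-\sum_{u=1}^{\sM-1}(\kappa\omega_{u+1}+\eta)\nu_u$. By Lemma~\ref{lem:bal}, this is
\[
\omega_1\bigl(\kappa\nu_0+\EE[\Delta]\bigr)-\sum_{u\geq1}\omega_{u+1}\varepsilon_u-\eta\sum_{u\geq1}\nu_u
\geq\kappa\omega_1\nu_0-\eta(1-\nu_0)+\bigl(\omega_1-L(\omega)\bigr)\EE[\Delta].
\]
Now use $\nu_0\geq1-x$.
\end{IEEEproof}

Near perfect privacy, the relevant weights are given by
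\begin{equation}\label{eq:xi}
\xi_{\sM}=0,\qquad u\,\xi_u=(\sM-u)(\kappa\xi_{u+1}+1)\quad(u\in[\sM-1]).
\end{equation}
Since $(\sM-u)\xi_{u+1}<u\xi_u$, the sequence $\binom{\sM-1}{u-1}\xi_u$ is strictly decreasing. Hence
\begin{equation}\label{eq:gap}
L(\xi)<\xi_1 .
\end{equation}

\section{Converse Results for MI Leakage}\label{sec:MI}

\subsection{The Capacity of Lean Schemes}

For $\gamma\in(0,1]$, define
\begin{equation}\label{eq:wv}
w_{\sM}=1,\qquad v_u=\frac{\gamma}{w_{u+1}^{\kappa}},\qquad w_u=\frac{\sM-(\sM-u)v_u}{u}\qquad(u=\sM-1,\ldots,1).
\end{equation}
By induction, $0<v_u\leq\gamma\leq1\leq w_u$, and $w_u$ is continuous and nonincreasing in $\gamma$. We have $w_1=1$ at $\gamma=1$, and $w_1\to\sM$ as $\gamma\to0$. Let $\mathcal G=\{\gamma\in(0,1]\colon w_1(\gamma)^\kappa\leq\sM\}$. For $n=2$, $\mathcal G=(0,1]$. For $n\geq3$, $\mathcal G=[\gamma_0,1]$, where $w_1(\gamma_0)^\kappa=\sM$.

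\begin{theorem}\label{thm:MI}
Let $0\leq x\leq\xP$. The least MI leakage of a lean $(\sM,n)$ scheme with overhead at most $x$ is
\begin{equation}\label{eq:MI}
\frac1n\,\sup_{\gamma\in\mathcal G}\bigl\{(1-x)\kappa\ln w_1(\gamma)+x\ln\gamma\bigr\}.
\end{equation}
\end{theorem}
\begin{IEEEproof}
\emph{Converse.} Fix $\gamma\in\mathcal G$, and take $\omega_u=\ln w_u$ and $\eta=-\ln\gamma$. For a set $\cU$ of size $u$, the function $c_{\cU}$ equals $\ln w_u$ on $\cU$ and $\ln v_u$ off $\cU$. By~\eqref{eq:wv}, $\sum_m\ee^{c_{\cU}(m)}=\sM$, so~\eqref{eq:gibbs} gives
\begin{equation}\label{eq:atom}
\ip{\pi}{c_{\cU}}\leq\iota(\pi)\quad\text{for every PMF }\pi .
\end{equation}
Taking $\pi$ uniform and $|\cU|=1$, we get
\begin{equation}\label{eq:single}
\ln w_1+(\sM-1)\ln v_1\leq0 .
\end{equation}
Since $\Delta=0$, the converse follows from Lemma~\ref{lem:master} once we show that
\begin{equation}\label{eq:goal}
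\ip{\pi_q}{c_q}\leq\iota(\pi_q)\quad\text{for every query }q .
\end{equation}
If $\sigma_q(\emptyset)\geq0$, the nonempty sets have mass at most one by Lemma~\ref{lem:mass}, and~\eqref{eq:goal} follows from~\eqref{eq:atom}.

Now let $q$ be a query of server $k$ with $\sigma_q(\emptyset)<0$. Then $n\geq3$, and we write $\sigma_q(\emptyset)=-(n-2)\theta$ with $\theta>0$. Since all $S_j$ are nonnegative, \eqref{eq:S} gives $S_k\geq\kappa\theta$ whenever $Q_k=q$. Hence $\sigma_q(\{m\})\geq\kappa\theta$ for every $m$ in the support of $\pi_q$. Let $d$ be the size of this support, and remove the mass $\kappa\theta$ from each of these $d$ singletons. The mass left on the nonempty sets is at most
\[
1+(n-2)\theta-d\kappa\theta\leq1-d\theta .
\]
By~\eqref{eq:atom}, it contributes at most $(1-d\theta)\iota(\pi_q)$ to $\ip{\pi_q}{c_q}$. The removed mass contributes
\[
\kappa\theta\bigl(\ln w_1+(d-1)\ln v_1\bigr)
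\stackrel{(a)}{\leq}\theta\,\frac{\sM-d}{\sM-1}\ln\sM
\stackrel{(b)}{\leq}\theta d\ln\frac{\sM}{d}
\leq\theta d\,\iota(\pi_q).
\]
Here $(a)$ uses~\eqref{eq:single} and $\gamma\in\mathcal G$. Step $(b)$ holds because $d\ln(\sM/d)$ is concave in $d$ and the two sides agree at $d=1$ and $d=\sM$. This proves~\eqref{eq:goal}.

\emph{Achievability} (cf.~\cite{Qian}). Let $p=p(\gamma)$ be the PMF with $p_u/p_{u-1}=\kappa(\sM-u)v_u/(uw_u)$. The argument of $\phi_u$ in~\eqref{eq:J} is then $uw_u/\sM$. Hence Scheme~A with $p(\gamma)$ has
\begin{equation}\label{eq:ach}
n\rMI=\sum_{u=1}^{\sM-1}\bigl(\kappa p_{u-1}\ln w_u+p_u\ln v_u\bigr)=p_0\kappa\ln w_1+(1-p_0)\ln\gamma ,
\end{equation}
where the sum telescopes because $\ln v_u=\ln\gamma-\kappa\ln w_{u+1}$. So this scheme meets the bound for $\gamma$ at the overhead $x(\gamma)=1-p_0$. The function $x(\gamma)$ is continuous, $x(1)=\xP$, and $x(\gamma)\to0$ as $\gamma\to0$. For $n=2$, this covers all $x>0$, and direct download covers $x=0$. For $n\geq3$, it covers $[x(\gamma_0),\xP]$. In this case direct download also meets the bound for $\gamma_0$, so time-sharing it with $p(\gamma_0)$ covers $[0,x(\gamma_0)]$.
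\end{IEEEproof}

\subsection{Schemes Without Any Restriction}

At small leakage, nothing is gained by leaving the class of lean schemes.

\begin{theorem}\label{thm:small}
For every $(\sM,n)$ there is an $x_0<\xP$ with the following property. For $x\in[x_0,\xP]$, the least MI leakage among all schemes with overhead at most $x$ equals~\eqref{eq:MI}, and Scheme~A attains it.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:small}.
\end{IEEEproof}

At high leakage and for $n\geq3$, one can do better. Run the two-server Scheme~A with the PMF $(1-t,t,0,\ldots,0)$, and leave the other servers idle. The overhead is $\kappa t$, and~\eqref{eq:J} for two servers gives
\begin{equation}\label{eq:idle}
n\rMI=\ln\sM-\Hb(t)+t\ln\frac{\sM}{2(\sM-1)}\leq\ln\sM-\Hb(t).
\end{equation}
This has infinite slope at $t=0$. In contrast, $n$ times~\eqref{eq:MI} is at least $(1-x)\ln\sM+x\ln\gamma_0$. Hence the tradeoff of~\cite{Qian} is not optimal for any $n\geq3$. For two files, no further idea is needed.

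\begin{theorem}\label{thm:two}
Let $\sM=2$ and $0\leq t\leq1/n$. Among all schemes with $\sD\leq1+t$, the least MI leakage is the value at $t$ of the lower convex envelope of the two curves $\rho_2$ and $\rho_n$, where
\[
\rho_j(t)=\frac{(j-1)\bigl(1-(j-2)t\bigr)}{n}\;\dd\Bigl(\frac{t}{1-(j-2)t}\Bigm\|\frac12\Bigr),\qquad0\leq t\leq\frac1j .
\]
It is attained by time-sharing between Scheme~A on two servers and Scheme~A on all $n$ servers.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:two}.
\end{IEEEproof}

For many files, the unrestricted tradeoff is very nearly a straight line.

\begin{theorem}\label{thm:many}
Fix $n\geq2$ and $\epsilon>0$. For all sufficiently large $\sM$, every scheme with overhead at most $x$ satisfies
\begin{equation}\label{eq:many}
n\rMI\geq(1-x)\ln\sM-\sM^{-(n-1)+\epsilon}.
\end{equation}
Consequently, uniformly for $0\leq\rho\leq(\ln\sM)/n$, the unrestricted MI capacity $\mathsf C(\rho)$ satisfies
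\[
\frac1{\mathsf C(\rho)}=1+\frac1{n-1}\Bigl(1-\frac{n\rho}{\ln\sM}\Bigr)-O\bigl(\sM^{-(n-1)+\epsilon}\bigr).
\]
\end{theorem}
\begin{IEEEproof}
The bound~\eqref{eq:many} is proved in Appendix~\ref{app:many}. For achievability, use direct download with probability $n\rho/\ln\sM$ and a capacity-achieving PIR scheme otherwise, as in~\cite{Anand1}.
\end{IEEEproof}

The exponent $n-1$ in~\eqref{eq:many} cannot be increased. Indeed, $t=\sM^{-\kappa}/\ee$ in~\eqref{eq:idle} gives $n\rMI\leq(1-x)\ln\sM-t$ at the overhead $x=\kappa t$.

\section{Converse Results for WIL}\label{sec:WIL}

For $\rho\geq0$ and $u\in[\sM-1]$, let $\alpha_u$ be the largest $\alpha\in[u/\sM,1]$ with $\dd(\alpha\|u/\sM)\leq\rho$. Put
\[
\Omega(\rho)=\sum_{j=0}^{\sM-1}\prod_{u=1}^{j}\frac{(n-1)(1-\alpha_u)}{\alpha_u}.
\]

\begin{theorem}\label{thm:WIL}
The largest rate of a lean $(\sM,n)$ scheme with $\rho^{(\mathsf{WIL})}\leq\rho$ is
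\[
\frac{n-1}{n-1/\Omega(\rho)} .
\]
This is also the largest rate among all schemes in each of the following cases: (i) $\sM=2$; (ii) $\rho\leq\rho_0(\sM,n)$, for some $\rho_0(\sM,n)>0$; (iii) $n\geq n_0(\sM)$, for some $n_0(\sM)$ that does not depend on $\rho$.
\end{theorem}
\begin{IEEEproof}
For achievability, use Scheme~A with $p_j$ proportional to the $j$-th term of $\Omega(\rho)$. Whenever queries of weight $u\in[\sM-1]$ occur, their support has posterior probability $\alpha_u$. So the WIL is at most $\rho$, and the overhead is $1-1/\Omega(\rho)$.

For the converse, take $\eta=1$, $\omega_{\sM}=0$, and
\[
\omega_u=\frac{1-\alpha_u}{\alpha_u}(\kappa\omega_{u+1}+1)\quad(u\in[\sM-1]).
\]
Unfolding the recursion gives $1+\kappa\omega_1=\Omega(\rho)$. For $|\cU|=u<\sM$, data processing gives $\dd(\pi_q(\cU)\|u/\sM)\leq\iota(\pi_q)\leq\rho$. Hence $\pi_q(\cU)\leq\alpha_u$, and so $\ip{\pi_q}{c_{\cU}}\leq0$. Also, $c_{[\sM]}=0$. Lemma~\ref{lem:master} now yields
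\begin{equation}\label{eq:WIL}
0\geq(1-x)\Omega(\rho)-1+\bigl(\omega_1-L(\omega)\bigr)\EE[\Delta].
\end{equation}
Thus $x\geq1-1/\Omega(\rho)$ if the scheme is lean or if $L(\omega)\leq\omega_1$. We check the last condition in the three cases.

In case~(i), $L(\omega)=0$. In case~(ii), $\omega\to\xi$ as $\rho\to0$, and~\eqref{eq:gap} applies. In case~(iii), it suffices to show that $(\sM-u)\omega_{u+1}\leq u\omega_u$ for all $u\in[\sM-1]$. This is clear if $\omega_{u+1}=0$. Otherwise $\alpha_{u+1}<1$, so $\rho<\ln(\sM/(u+1))$. Since $\dd(1\|u/\sM)=\ln(\sM/u)$, the number $1-\alpha_u$ is then at least a positive constant that depends only on $\sM$. As $\omega_u\geq\kappa(1-\alpha_u)\omega_{u+1}$, the required inequality holds for all large $n$.
\end{IEEEproof}

Setting $\rho=0$ and $x=\xP$ in~\eqref{eq:WIL} and using~\eqref{eq:gap} gives $\EE[\Delta]=0$. So every PIR scheme that attains the PIR capacity is lean.

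\section{Numerical Results}\label{sec:num}

In this section leakage is given in bits. For $(\sM,n)=(3,2)$ and $\gamma=1/2$, we get $w_2=5/4$, $w_1=11/5$, and $p=(55,20,4)/79$. By Theorem~\ref{thm:MI}, the capacity in the model of~\cite{Lin} at $\rMI\approx0.244$ is $79/103\approx0.767$. At this leakage, the upper bound on the rate in~\cite{Lin} exceeds one.

For $(\sM,n)=(2,3)$ and $\sD=1.1$, the best lean scheme, which is that of~\cite{Qian}, has $\rMI\approx0.215$. By Theorem~\ref{thm:two}, the least leakage over all schemes is approximately $0.177$, and it is attained with one server idle.

\section{Conclusion}\label{sec:concl}

We determined the two-server WPIR capacity under MI and WIL for any number of files, with the restriction on answer size used in~\cite{Lin}, and we extended both results to lean schemes on any number of servers. The proofs rest on the recursion~\eqref{eq:def}, which also shows that Scheme~A is optimal among balanced schemes for every symmetric convex metric. Without restrictions, we obtained exact results at small leakage, for two files, and for WIL with many servers, together with the asymptotic MI capacity.

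The remaining parts of the unrestricted tradeoffs are open. For MI with $\sM,n\geq3$, this is so even when each answer is no larger than a file. It would also be of interest to find an analogue of~\eqref{eq:def} for colluding servers or for coded storage.

\appendices

\section{Proof of Theorem~\ref{thm:small}}\label{app:small}

We use the weights from the proof of Theorem~\ref{thm:MI} and let $\eta=-\ln\gamma$ be small. All constants depend only on $(\sM,n)$. Expanding~\eqref{eq:wv} to first order gives $\omega_u=\xi_u\eta+O(\eta^2)$, with $\xi$ as in~\eqref{eq:xi}. By~\eqref{eq:gap}, there are $b,C>0$ such that $\omega_1-L(\omega)\geq nb\eta$ and $|c_{\cU}(m)|\leq C\eta$ for all small $\eta$. We claim that, for small $\eta$, every query $q$ of every server $k$ satisfies
\begin{equation}\label{eq:claimA}
\ip{\pi_q}{c_q}\leq\iota(\pi_q)+b\eta\,\EE[\Delta\mid Q_k=q].
\end{equation}
Averaging~\eqref{eq:claimA} over $q$, summing over $k$, and applying Lemma~\ref{lem:master} gives $n\rMI\geq(1-x)\kappa\ln w_1+x\ln\gamma$ for every scheme. By~\eqref{eq:ach}, Scheme~A meets this bound at $x(\gamma)$. For $\gamma<1$, every ratio $p_u/p_{u-1}$ is smaller than at $\gamma=1$, so $x(\gamma)<\xP$. The theorem then follows from the continuity of $x(\gamma)$.

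It remains to prove~\eqref{eq:claimA}. Write $\pi=\pi_q$, $\iota=\iota(\pi)$, and $s=-\sigma_q(\emptyset)$. By Lemma~\ref{lem:mass}, the nonempty sets have mass at most $1+s=\kappa h_q\leq\kappa\sM$. If $s\leq0$, then~\eqref{eq:atom} gives $\ip{\pi}{c_q}\leq\iota$, so assume $s>0$.

Suppose first that $\sigma_q(\{m\})\geq s/\sM$ for all $m$. Remove the mass $s/\sM$ from each singleton. By~\eqref{eq:single}, the removed mass contributes at most zero. The rest has mass at most one, so again $\ip{\pi}{c_q}\leq\iota$.

Otherwise, some $m_0$ has $\sigma_q(\{m_0\})<s$. By~\eqref{eq:S}, $\Delta\geq\kappa s-(n-2)S_k^+$ whenever $Q_k=q$. If $\pi(m_0)>0$, then~\eqref{eq:def} gives
\[
\EE[\Delta\mid Q_k=q,\ M=m_0]\geq\kappa s-(n-2)\sigma_q(\{m_0\})\geq s .
\]
Hence $\EE[\Delta\mid Q_k=q]\geq s\pi(m_0)$, and this also holds if $\pi(m_0)=0$.

Let $\mu=\max_{\cU\neq\emptyset}\ip{\pi}{c_{\cU}}$. We have $\mu\geq0$ because $c_{[\sM]}=0$, and therefore $\ip{\pi}{c_q}\leq(1+s)\mu$. By~\eqref{eq:atom}, $\mu\leq\iota$. By~\eqref{eq:atom} for the uniform PMF and Pinsker's inequality, also $\mu\leq C\eta\sqrt{2\iota}$. There is nothing to prove unless $(1+s)\mu>\iota$. In that case $\iota<\kappa\sM C\eta\sqrt{2\iota}$, so $\iota=O(\eta^2)$. For small $\eta$, Pinsker's inequality then gives $\pi(m_0)\geq1/(2\sM)$, and thus $\iota\leq b\eta\pi(m_0)$. Finally,
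\[
\ip{\pi}{c_q}\leq(1+s)\iota\leq\iota+b\eta\,s\pi(m_0),
\]
which proves~\eqref{eq:claimA}.

\section{Proof of Theorem~\ref{thm:two}}\label{app:two}

By~\eqref{eq:J}, Scheme~A on $j$ of the $n$ servers with $p_1=(j-1)t$ has $\sD=1+t$ and $\rMI=\rho_j(t)$. Time-sharing gives achievability.

For the converse, fix $\lambda\geq0$. Let $a_j\geq0$ be the solution of
\[
\ee^{a_j/(j-1)}+\ee^{a_j-\lambda/(j-1)}=2 .
\]
The second term, $\gamma=\ee^{a_j-\lambda/(j-1)}$, is at most one. For $j$ servers and this $\gamma$, \eqref{eq:wv} gives $w_1=\ee^{a_j/(j-1)}$. So, by~\eqref{eq:ach}, some point of the curve $\rho_j$ satisfies $n\rho_j(t)+\lambda t=a_j$. Put $a=\min\{a_2,a_n\}$, and note that $\kappa a\leq\lambda$. We will show that every scheme satisfies
\begin{equation}\label{eq:line}
n\rMI+\lambda(\sD-1)\geq a .
\end{equation}
The convex envelope is continuous and nonincreasing, so it is the supremum of its supporting lines of slope $-\lambda$, $\lambda\geq0$. The line of slope $-\lambda$ for $n$ times the envelope has intercept at most $a$. Hence~\eqref{eq:line} proves the theorem.

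For a query $q$, let $g_q(i)=\II(A_q;X^{(i)})/B\in[0,1]$ and $z_q=h_q-g_q(1)-g_q(2)$. Write $m'$ for the index other than $m$, and define
\[
f_q(m)=a\,g_q(m)+a\min\{1,\kappa g_q(m')\}-\lambda\,g_q(m').
\]

We first show that $\ee^{f_q(1)}+\ee^{f_q(2)}\leq2$. Let $W(g)=\ee^{ag}\geq1$ and $V(g)=\ee^{a\min\{1,\kappa g\}-\lambda g}$. The function $W+V$ is convex on $[0,1/\kappa]$ and on $[1/\kappa,1]$. By the choice of $a$, it is at most $2$ at $0$, $1/\kappa$, and $1$. Hence $V\leq2-W$ on $[0,1]$. With $W_i=W(g_q(i))$, we obtain
\[
\ee^{f_q(1)}+\ee^{f_q(2)}\leq W_1(2-W_2)+W_2(2-W_1)=2-2(W_1-1)(W_2-1)\leq2 .
\]
By~\eqref{eq:gibbs}, it follows that $n\rMI\geq\sum_l\EE[f_{Q_l}(M)]$.

Now fix a pattern, and put $Y=\sum_lr_{q_l}(\{m'\})=\sum_l(g_{q_l}(m)+z_{q_l})$. Inequality~\eqref{eq:SJ} with $\cT=\{m'\}$ gives $Y\geq1$. With $\cT=\emptyset$, it gives $z_{q_k}\leq Y-1+\sum_{l\neq k}g_{q_l}(m')$. We claim that
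\begin{equation}\label{eq:z}
\sum_kz_{q_k}\leq n(Y-1)+\sum_l\min\{1,\kappa g_{q_l}(m')\}.
\end{equation}
If $\kappa g_{q_l}(m')\leq1$ for all $l$, this follows by summing over $k$. Otherwise, one of the minima equals one, and $\sum_kz_{q_k}\leq Y\leq n(Y-1)+1$. From~\eqref{eq:z},
\[
\sum_l\bigl(f_{q_l}(m)+\lambda h_{q_l}\bigr)\geq(a+\lambda)Y-an(Y-1)=a+\lambda+(\lambda-\kappa a)(Y-1)\geq a+\lambda .
\]
Taking expectations gives~\eqref{eq:line}.

\section{Proof of Theorem~\ref{thm:many}}\label{app:many}

Fix $t\in(0,1)$ with $\kappa t>\kappa-\epsilon$. All constants depend only on $n$ and $t$. Let the random set $\cT$ contain each index independently with probability $t$. For a query $q$, let
\[
g(\cT)=h_q-r_q(\cT)=\II(A_q;X^{\cT})/B .
\]
We have $g(\emptyset)=0$, and adding one index increases $g$ by an amount in $[0,1]$. Put
\[
G=\EE[g(\cT)],\qquad G_m=\EE[g(\cT\setminus\{m\})],\qquad\delta_m=\EE[g(\cT\cup\{m\})]-G_m\in[0,1].
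\]
Then $G=G_m+t\delta_m$. Define
\[
f_q(m)=\delta_m-\kappa G_m=(1+\kappa t)\delta_m-\kappa G .
\]
For a given pattern, apply~\eqref{eq:SJ} to $\cT\setminus\{m\}$, sum over $k$, and average over $\cT$. This gives $\sum_lf_{q_l}(m)\geq n-\kappa\sum_lh_{q_l}$, and hence $\sum_l\EE[f_{Q_l}(M)]\geq1-x$. We will show that, for large $\sM$ and every query,
\begin{equation}\label{eq:claimC}
\Psi\triangleq\frac1{\sM}\sum_m\sM^{f_q(m)}\leq1+\sM^{-\kappa t}.
\end{equation}
Then~\eqref{eq:gibbs} with $c=f_q\ln\sM$ gives $n\rMI\geq(1-x)\ln\sM-n\sM^{-\kappa t}$, which implies~\eqref{eq:many}.

Relabel the files so that $f_q$ is largest at $m=1$, and write $f_q(1)=1-\zeta$ with $\zeta\geq0$. Let $C=n/(t(1-t))$ and $\zeta_0=\kappa t/(2C)$.

\emph{Case 1: $\zeta\leq\zeta_0$.} Here $\delta_1\geq1-\zeta$ and $G_1\leq\zeta$, so $G\leq t+\zeta$. Let $m\neq1$. The increments of $g$ are at most one, and $\Pr[m\notin\cT]=1-t$. So the mean increment from adding the index $1$, conditioned on $m\notin\cT$, is at least $1-\zeta/(1-t)$. Therefore
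\[
G_m\geq t-\frac{t\zeta}{1-t},\qquad t\delta_m=G-G_m\leq\frac{\zeta}{1-t},
\]
and $f_q(m)\leq-\kappa t+C\zeta$. It follows that $\Psi\leq\sM^{-\zeta}+\sM^{-\kappa t+C\zeta}$. This bound is convex in $\zeta$. It equals $1+\sM^{-\kappa t}$ at $\zeta=0$, and it tends to zero with $\sM$ at $\zeta=\zeta_0$. This proves~\eqref{eq:claimC} in Case~1.

\emph{Case 2: $\zeta>\zeta_0$.} If $G\geq2$, then $f_q\leq0$ and $\Psi\leq1$. If $G\leq\sM^{-n}$, then $f_q(m)\leq\delta_m\leq\sM^{-n}/t$, and~\eqref{eq:claimC} holds for large $\sM$. So assume $\sM^{-n}<G<2$.

We bound $\sum_m\delta_m^2$ by the entropy argument used for Chang's inequality in~\cite{IMR}. Reweight the law of $\cT$ by the density $g/G\leq\sM^{n+1}$. The relative entropy of the new law with respect to the old one is at most $(n+1)\Lambda$, where $\Lambda=\ln\sM$. Under the new law, $m\in\cT$ has probability $t+t(1-t)\delta_m/G$. Relative entropy with respect to a product law is at least the sum of the relative entropies of the marginals. Hence Pinsker's inequality gives $\sum_m\delta_m^2=O(G^2\Lambda)$.

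With $z_m=(1+\kappa t)\Lambda\delta_m\geq0$, we thus have $\sum_mz_m^2\leq C'G^2\Lambda^3$ for a constant $C'$. By the Cauchy--Schwarz inequality, $\frac1{\sM}\sum_mz_m\leq\Lambda G/2$ for large $\sM$. Since $\ee^z\leq1+z+z^2\ee^z$ for $z\geq0$,
\[
\sM^{f_q(m)}=\ee^{-\kappa\Lambda G}\ee^{z_m}\leq\ee^{-\kappa\Lambda G}(1+z_m)+z_m^2\,\sM^{1-\zeta_0}.
\]
Averaging over $m$ gives
\[
\Psi\leq\ee^{-\Lambda G/2}+C'G^2\Lambda^3\sM^{-\zeta_0}.
\]
Since $G<2$, for large $\sM$ the first term is at most $\ee^{-G}\leq1-G/3$ and the second is at most $G/3$. Hence $\Psi\leq1$, which completes the proof.

\end{document}
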